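\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf RESOLUTION OF THE IDENTITY BY\\[4pt]
SQUEEZED STATES FOR GENERAL SYSTEMS}

\vspace{0.3in}

ABSTRACT
\end{center}
\begin{quotation}
We determine when the ladder-operator squeezed states of Nieto and Truax
resolve the identity. Among all ladder systems whose squared matrix elements
grow with exponent less than four, they do so at arbitrarily strong squeezing
if and only if the ladder operators generate the Heisenberg algebra or
su(1,1). For su(1,1) we find the measure explicitly. It is unique, and it is
carried by equally spaced parallel lines. An example solved by elliptic
functions shows that the exponent four cannot be improved.
\end{quotation}

\vspace{0.2in}

Much of the usefulness of coherent states comes from the fact that they
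resolve the identity with a positive measure \cite{KS}. This gives an analytic
representation of the Hilbert space, and it makes the label of the states the
outcome of a measurement. The squeezed states of the harmonic oscillator have
the same property at each fixed squeezing.

Nieto and Truax \cite{NT} defined squeezed states for a general system by an
eigenvalue equation that mixes its lowering and raising operators. They solved
this equation in three examples, but did not ask whether the solutions resolve
the identity. In this letter we prove that they do in all three. We also prove
a converse: below a sharp growth threshold, the two algebras behind those
examples are the only ones for which the property survives strong squeezing.

We first recall what is known.\\

1) {\it Ladder-Operator Squeezed States}. A ladder system is an orthonormal
basis $|n\rangle$, $n\geq0$, with operators
\begin{equation}
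A|n\rangle=w_n|n-1\rangle,\qquad A^\dagger|n\rangle=w_{n+1}|n+1\rangle,\qquad
N|n\rangle=n|n\rangle ,
\end{equation}
where $w_0=0$ and the other $w_n$ are arbitrary positive numbers. Put
$E_n=w_n^2$, $X=A+A^\dagger$ and $P=i(A^\dagger-A)$. The squeezed states are
the eigenstates of
\begin{equation}
X+iBP=(1+B)(A+\tau A^\dagger),\qquad B=\frac{1-\tau}{1+\tau}.
\end{equation}
A phase of $\tau$ is removed by a rotation $e^{i\theta N}$, so we take
$\tau>0$. Coherent states correspond to $\tau\to0$ and infinite squeezing to
$\tau\to1$. Up to a factor, the solution with eigenvalue $\sqrt\tau z$ is
\begin{equation}
|z,\tau\rangle=\sum_n\tau^{n/2}p_n(z)|n\rangle,\qquad
zp_n=w_{n+1}p_{n+1}+w_np_{n-1},\qquad p_0=1. \label{rec}
\end{equation}
If $w_n$ increases to infinity, the recurrence gives
$|p_n|\leq\prod_{j=1}^n(1+|z|/w_j)=e^{o(n)}$. The states are then normalizable
for every $z=x+iy$ and every $\tau<1$.

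For su(1,1) these states were also constructed in Refs. \cite{BHY,Tri,Brif}.
Nagel \cite{Nag} used the form (\ref{rec}) for $A=a^k$, and identified the
$p_n$ for $k=2$ as Meixner--Pollaczek polynomials.\\

2) {\it Resolution of the Identity}. We say that the states resolve the
identity at $\tau$ if there is a positive measure $\mu_\tau$ on $\mathbb C$
with $\int|z,\tau\rangle\langle z,\tau|\,d\mu_\tau=1$, in the sense that
\begin{equation}
\int\overline{p_m(z)}\,p_n(z)\,d\mu_\tau(z)=\tau^{-n}\delta_{mn}.\label{res}
\end{equation}
Normalization factors are absorbed in $\mu_\tau$. Equation (\ref{res}) gives
$\int z^2d\mu_\tau=E_1$ and $\int|z|^2d\mu_\tau=E_1/\tau$, so $\tau>1$ is
impossible. The case $\tau=1$ is the spectral problem for $X$. From now on
$0<\tau<1$.

For the oscillator, Eq. (\ref{res}) is the planar orthogonality of the Hermite
polynomials \cite{EM,AGHS}. For su(1,1), Barut and Girardello \cite{BG} found
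the measure for the coherent states. There is also a planar orthogonality for
Laguerre polynomials \cite{Lag}, but it belongs to
$K_-+2\sqrt\tau K_0+\tau K_+$, which is unitarily equivalent to a multiple of
$K_-$. We know of no earlier solution of Eq. (\ref{res}) for $K_-+\tau K_+$.\\

3) {\it Subnormal Operators}. For bounded $A$, Eq. (\ref{res}) is solvable
exactly when $A^\dagger+\tau A$ has a normal extension. Cowen \cite{Cow},
following his work with Long, settled this for the deformed oscillator
$E_n=1-\alpha^{2n}$, $0<\alpha<1$. In our range the allowed values are exactly
$\tau=\alpha,\alpha^2,\ldots$. Thus no single value of $\tau$ can pick out the
Lie algebras. We will see that a sequence tending to 1 does.\\

{\it New Classification of General Squeezed States}. Define the growth
exponent
\begin{equation}
\rho=\liminf_{n\to\infty}\frac{\ln E_n}{\ln n}.
\end{equation}
No monotonicity, smoothness or algebraic property of $E_n$ is assumed.

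\medskip
\noindent{\bf Theorem.} {\it For a ladder system with $\rho<4$, the following
are equivalent.
\begin{itemize}
\item[(i)] The squeezed states resolve the identity for a sequence of values
$\tau\to1$.
\item[(ii)] They resolve the identity for every $0<\tau<1$.
\item[(iii)] Up to a positive factor, $E_n=n$ (the Heisenberg algebra) or
$E_n=n(n+2\kappa-1)$ (su(1,1) with lowest weight $\kappa>0$).
\end{itemize}
In these cases the measure is unique, and for su(1,1) it is given by Eq.
(\ref{W}). The bound on $\rho$ is sharp: $E_n=4n^2(4n^2-1)$ has $\rho=4$ and
satisfies (ii).}
\medskip

Clearly (ii) implies (i). Examples I and II show that (iii) implies (ii), since
a constant factor in $E_n$ only rescales $z$. Example III proves sharpness. We
then turn to the general system and show that (i) implies (iii).\\

{\it Example I}. The known case of the oscillator illustrates the method. Let
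$Q_n=w_1\cdots w_n\,p_n$ be the monic polynomials, and expand
$e^{zu}=\sum_nQ_n(z)f_n(u)$. The series $f_n$ begins with $u^n/n!$. Hence Eq.
(\ref{res}) is equivalent to the identity of power series
\begin{equation}
\int e^{zu+\bar zv}d\mu_\tau=\sum_n\tau^{-n}E_1\cdots E_n\,f_n(u)f_n(v).
\label{gen}
\end{equation}
With
\begin{equation}
u+v=ia,\qquad u-v=b, \label{ab}
\end{equation}
the left side becomes the characteristic function
$\hat\mu_\tau(a,b)=\int e^{i(ax+by)}d\mu_\tau$. A probability measure whose
characteristic function is analytic at the origin has moments of all orders
and is determined by them. So existence and uniqueness both follow once the
right side of Eq. (\ref{gen}) is recognized as such a function.

For $E_n=n$ one has $f_n=e^{u^2/2}u^n/n!$, and
\begin{equation}
\hat\mu_\tau(a,b)=\exp\left[-\frac{a^2+Bb^2}{2(1-B)}\right].
\end{equation}
This is the Gaussian measure of Ref. \cite{EM}.\\

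{\it Example II}. Now let $E_n=n(n+2\kappa-1)$. This includes the oscillator
with centripetal barrier and the even and odd sectors of $A=a^2/2$
($\kappa=\frac14,\frac34$), which are the other two examples of Ref.
\cite{NT}.

By the recurrence, $F=\sum Q_n\xi^n/n!$ satisfies
$(1+\xi^2)F'=(z-2\kappa\xi)F$. Thus $F=(1+\xi^2)^{-\kappa}e^{z\arctan\xi}$ and
$f_n=(\cos u)^{-2\kappa}\tan^nu/n!$. Since $E_1\cdots E_n=n!\,(2\kappa)_n$, the
right side of Eq. (\ref{gen}) is
\begin{align}
\left[\cos u\cos v-\frac{\sin u\sin v}{\tau}\right]^{-2\kappa}
&=\left[\frac{1-B}{\cosh a-B\cos b}\right]^{2\kappa}\nonumber\\
&=(1-B)^{2\kappa}\sum_{j\geq0}\frac{(2\kappa)_jB^j}{j!}\,
\frac{\cos^jb}{\cosh^{2\kappa+j}a}.
\end{align}
This is a convex combination of characteristic functions. Indeed,
$\cos^jb=2^{-j}\sum_r\binom jr e^{i(j-2r)b}$, and Fourier inversion of the beta
integral gives, for $\gamma>0$,
\begin{equation}
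\frac1{\cosh^\gamma a}=\frac{2^{\gamma-2}}{\pi\Gamma(\gamma)}
\int_{-\infty}^\infty e^{iax}
\left|\Gamma\left(\frac{\gamma+ix}2\right)\right|^2dx .
\end{equation}
Collecting the terms in $e^{ilb}$, we obtain
\begin{gather}
1=\sum_{l=-\infty}^{\infty}\int_{-\infty}^\infty
|x+il,\tau\rangle\langle x+il,\tau|\;W_l(x)\,dx,\nonumber\\
W_l(x)=\frac{(2-2B)^{2\kappa}}{4\pi\Gamma(2\kappa)}\sum_{r=0}^\infty
\frac{B^{|l|+2r}}{r!\,(r+|l|)!}
\left|\Gamma\left(\kappa+r+\frac{|l|+ix}2\right)\right|^2 . \label{W}
\end{gather}
Every complex $z$ labels a normalizable state, yet the only positive measure
that resolves the identity lies on the lines ${\rm Im}\,z\in\mathbb Z$.\\

{\it Example III}. Let $E_n=4n^2(4n^2-1)$, so that
$E_1\cdots E_n=(2n)!\,(2n+1)!$. The $Q_n$ were studied by Chen and Ismail, and
the generating function (\ref{BI}) below is due to Berg and Ismail (see Ref.
\cite{CI}). We use it to construct a planar measure.

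Let $c(s)$ be the Jacobi function cn of modulus $1/\sqrt2$, with quarter
period ${\bf K}$, and put $\xi=-c'/c$. We need the standard formulae
\cite{DLMF}
\begin{gather}
c'^2=\frac{1-c^4}2,\qquad c(is)=\frac1{c(s)},\qquad
\frac{c(u-v)}{c(u+v)}=\frac{1+\xi(u)\xi(v)}{1-\xi(u)\xi(v)},\label{add}\\
c(s)=\frac{\sqrt2\,\pi}{\bf K}\sum_{n\geq0}
\frac{\cos[(n+\frac12)\pi s/{\bf K}]}{\cosh[(n+\frac12)\pi]}.\label{four}
\end{gather}
The first gives $\xi'=(c^2+c^{-2})/2$ and $\xi'^2=1+\xi^4$. Therefore the
functions $e_n=\xi^{2n+1}/(2n+1)!$ obey $e_n''=e_{n-1}+E_{n+1}e_{n+1}$, with
$e_{-1}=0$. It follows that $\sum Q_n(\zeta^2)e_n(u)$ solves $F''=\zeta^2F$ and
equals $\sinh(\zeta u)/\zeta$. Differentiating,
\begin{equation}
\cosh\zeta u=\xi'(u)\sum_nQ_n(\zeta^2)\frac{\xi(u)^{2n}}{(2n)!}.\label{BI}
\end{equation}

Write $\omega=\xi(u)\xi(v)$. As in Example I, the image of a measure
$\tilde\mu$ under $z=\zeta^2$ satisfies Eq. (\ref{res}) if
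\begin{equation}
\int\cosh\zeta u\,\cosh\bar\zeta v\;d\tilde\mu(\zeta)
=\xi'(u)\xi'(v)\sum_n(2n+1)\tau^{-n}\omega^{2n}.
\end{equation}
Since $\xi$ is odd, this is the part even in both $u$ and $v$ of
\begin{equation}
\int e^{\zeta u+\bar\zeta v}d\tilde\mu(\zeta)=\Phi\equiv
\frac{\xi'(u)\xi'(v)}{(1-\omega/\sqrt\tau)^2}.
\end{equation}
The function $\Phi$ is analytic at the origin. It remains to show that it is a
characteristic function in the variables (\ref{ab}).

By Eq. (\ref{add}), $Z\equiv c(a)c(b)=(1+\omega)/(1-\omega)$. Applying
$\partial_u\partial_v$ to the logarithm of the addition formula gives
\begin{equation}
\frac{\xi'(u)\xi'(v)}{(1-\omega)^2}\,(1+Z^{-2})=\xi'(u-v)+\xi'(u+v)
=\frac{c(a)^2+c(b)^2}2\,(1+Z^{-2}).
\end{equation}
Also $(1-\omega)/(1-\omega/\sqrt\tau)=(1-\beta)/(1-\beta Z)$, where
$\beta=(1-\sqrt\tau)/(1+\sqrt\tau)$ lies in $(0,1)$. Hence
\begin{equation}
\Phi=\frac{(1-\beta)^2}2\,\frac{c(a)^2+c(b)^2}{[1-\beta\,c(a)c(b)]^2}.
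\end{equation}
Expand the denominator and use Eq. (\ref{four}). The result is a double Fourier
series with nonnegative coefficients of sum 1. Thus $\tilde\mu$ exists for every
$0<\tau<1$, as a probability measure on the square lattice
$(\pi/2{\bf K})(\mathbb Z+i\mathbb Z)$.\\

{\it The General System}. Assume (i) and $\rho<4$. The limit of infinite
squeezing will give a measure that controls all the differences of $E_n$. A
classical limit then shows that $E_n$ is nearly linear or nearly quadratic over
long ranges of $n$. Finally we turn this into an exact statement. We write
$\Delta E_n=E_{n+1}-E_n$.

\medskip
{\it Step 1: Infinite squeezing}. The Gram matrix of a measure is
$G_{mn}=\int\overline{p_m}p_n$. By Eq. (\ref{rec}), multiplying the measure by
$2iy=z-\bar z$ replaces $G$ by $[G,X]$. The positive measure
$2y^2\mu_\tau/|\ln\tau|$ therefore has Gram matrix
\begin{equation}
-\frac{[[\tau^{-N},X],X]}{2|\ln\tau|}\;\longrightarrow\;
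-\frac12[[N,X],X]=[A,A^\dagger]\equiv D,
\end{equation}
where the limit $\tau\to1$ is entrywise. The products $\overline{p_m}p_n$ span
the polynomials in $x$ and $y$, so all moments of these measures converge. The
measures are then tight, and each polynomial is uniformly integrable. A
subsequence converges weakly to a positive measure $\nu$ with
\begin{equation}
\int\overline{p_m}p_n\,d\nu=D_{mn}=\delta_{mn}\,\Delta E_n .
\end{equation}

Put $R_n=\sum_{j<n}|p_j|^2$. The diagonal entries of $-\frac12[[D,X],X]$ are
$E_{j+1}\Delta^2E_j-E_j\Delta^2E_{j-1}$, with the last term absent for $j=0$.
Summing over $j<n$,
\begin{equation}
\int R_n\,d\nu=E_n,\qquad 2\int y^2R_n\,d\nu=E_n\,\Delta^2E_{n-1}.\label{R}
\end{equation}
So $E_n$ is increasing and convex, and $\rho\geq1$.

The $k$-fold commutator of $D$ with $X$ has bandwidth $k$. If $G$ has bandwidth
$k-1$, then $[G,X]_{j+k,j}=G_{j+k,j+1}w_{j+1}-w_{j+k}G_{j+k-1,j}$. By induction,
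\begin{equation}
\int(2iy)^k\,\overline{p_{j+k}}\,p_j\,d\nu
=w_{j+1}\cdots w_{j+k}\,\Delta^{k+1}E_j .\label{edge}
\end{equation}

\medskip
{\it Step 2: A bound on all differences}. Let $S(n,m)=\sum_{n\leq j<m}1/(2w_j)$.
We claim that for $k\geq1$ and $n+2k<m$,
\begin{equation}
\sum_{0\leq j<n-k}w_{j+1}\cdots w_{j+k}\,|\Delta^{k+1}E_j|
\;\leq\;\frac{k!\,E_m}{S(n+2k,m)^k}.\label{key}
\end{equation}

The Christoffel--Darboux identity reads
$yR_j=w_j\,{\rm Im}(p_j\overline{p_{j-1}})$. It gives
$2|y|R_j\leq w_j(R_{j+1}-R_{j-1})$, and so
$R_{j+1}\geq(1+2|y|/w_j)R_{j-1}$. With $L=\lfloor(m-n)/2\rfloor$ it follows that
\begin{equation}
R_m\geq R_n\prod_{i=1}^L\left(1+\frac{2|y|}{w_{n+2i-1}}\right).
\end{equation}
The coefficient of $|2y|^k$ in the product, multiplied by $k!$, is a sum over
ordered choices of $k$ distinct indices. At each choice at most $k-1$ indices
are excluded. Because $w_j$ increases, the remaining ones contribute at least
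$\sum_{i=k}^L1/w_{n+2i-1}\geq S(n+2k,m)$. Hence
\begin{equation}
|2y|^kR_n\leq k!\,R_m/S(n+2k,m)^k .
\end{equation}
Integrate against $\nu$. Equations (\ref{R}) and (\ref{edge}), with
$\sum_{j<n-k}|p_jp_{j+k}|\leq R_n$, give Eq. (\ref{key}).

\medskip
{\it Step 3: The profile}. Fix $q$ with $\rho<q<4$. The positive sequence
$E_m/m^q$ has lower limit 0, so it reaches a new minimum infinitely often. (This
is the device of P\'olya peaks \cite{DS}.) For these $m$,
\begin{equation}
(j/m)^q\leq E_j/E_m\leq j/m,\qquad 0\leq j\leq m, \label{peak}
\end{equation}
the upper bound coming from convexity. Along a subsequence, the convex functions
that interpolate $j/m\mapsto E_j/E_m$ linearly converge locally uniformly on
$[0,1)$. The limit $\phi$ is convex, with $t^q\leq\phi(t)\leq t$. From now on
$m\to\infty$ along this subsequence.

Put $F_k(t)=m^k\Delta^kE_{\lfloor mt\rfloor}/E_m$. Fix $0<t_1<t_2<1$, and let
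\begin{equation}
V_k=\frac{m^k}{E_m}\sum_{j=\lfloor mt_1\rfloor}^{\lfloor mt_2\rfloor}
|\Delta^{k+1}E_j| .
\end{equation}
Clearly $V_0\leq1$. For $k\geq1$ use Eq. (\ref{key}) with
$n=\lfloor mt_2\rfloor+k+1$. In this range of $j$ we have
$w_{j+1}\geq t_1^{q/2}w_m$, and $S(n+2k,m)\geq(m-n-2k)/(2w_m)$. Thus
\begin{equation}
\limsup_m V_k\leq k!\,C^k,\qquad C=\frac{2}{t_1^{q/2}(1-t_2)}.
\end{equation}
On $[t_1,t_2]$ the integral of $|F_k|$ is at most $V_{k-1}$, and the variation
of $F_k$ is at most $V_k$. So $|F_k|\leq V_{k-1}/(t_2-t_1)+V_k$ there.

Since $F_{k+1}$ is the difference quotient of $F_k$, the Arzel\`a--Ascoli theorem
shows that $\phi$ is smooth and that
\begin{equation}
F_k\to\phi^{(k)}\quad\mbox{locally uniformly on }(0,1),\mbox{ for every }k.
\label{conv}
\end{equation}
The factorial bounds show that $\phi$ is real analytic on $(0,1)$. By convexity,
$\phi'\geq\phi/t>0$.

\medskip
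{\it Step 4: The classical limit}. Let $M$ be a matrix depending on $m$, of fixed
bandwidth, and write $M_l(j)=M_{j+l,j}$. Say that $M$ has symbol
$f=\sum_lf_l(t)e^{il\theta}$ if $m^k\Delta^kM_l(\lfloor mt\rfloor)\to f_l^{(k)}(t)$
locally uniformly on $(0,1)$, for all $k$ and $l$. If $M$ and $\tilde M$ have
symbols $f$ and $g$, the formula
\begin{equation}
[M,\tilde M]_l(j)=\sum_{r+s=l}
\left[M_r(j+s)\tilde M_s(j)-M_r(j)\tilde M_s(j+r)\right]
\end{equation}
and the product rule for differences show that $-im[M,\tilde M]$ has symbol
$\partial_\theta f\,\partial_tg-\partial_tf\,\partial_\theta g$.

By Eq. (\ref{conv}) and $\phi>0$, the matrix $X/w_m$ has symbol
$H=2\sqrt{\phi(t)}\cos\theta$, and $M^{(0)}=mD/E_m$ has symbol $\phi'(t)$. Define
$M^{(k+1)}=-im[M^{(k)},X/w_m]$. The symbol of $M^{(k)}$ is then the $k$th
derivative of $\phi'$ along the flow $\dot t=-\partial_\theta H$,
$\dot\theta=\partial_tH$. On this flow $\ddot t=2\phi'(t)$. So at
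$(t,\theta)=(t_0,0)$ the symbol equals $\frac12T^{(k+2)}(0)$, where
\begin{equation}
T''(s)=2\phi'(T(s)),\qquad T(0)=t_0,\qquad T'(0)=0.\label{ode}
\end{equation}

On the other hand, $M^{(k)}$ is the Gram matrix of $(2my/w_m)^k\,m\nu/E_m$.
Hence $\sum c_kc_lM^{(k+l)}$ is positive semidefinite for any finite real
sequence $c_k$. Take its expectation in the equal superposition of $J$
consecutive basis states starting at $\lfloor mt_0\rfloor$. Letting $m\to\infty$
and then $J\to\infty$ gives
\begin{equation}
\sum_{k,l}c_kc_l\,T^{(k+l+2)}(0)\geq0\qquad\mbox{for every }0<t_0<1.
\label{hank}
\end{equation}

\medskip
{\it Step 5: Imaginary time}. By Hamburger's theorem \cite{Akh}, Eq.
(\ref{hank}) means that $T^{(k+2)}(0)=\int\eta^kd\sigma(\eta)$ for a positive
measure $\sigma$ on $\mathbb R$. As $T$ is analytic at 0, $\sigma$ has an
exponential moment. The formula $T''(s)=\int e^{s\eta}d\sigma$ then continues $T$
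to a strip about the imaginary axis. Since $T$ is even, $U(s)=T(is)$ is real and
analytic for all real $s$, and
\begin{equation}
|U''(s)|\leq|U''(0)|.\label{bdd}
\end{equation}

By analyticity, $U$ satisfies
\begin{equation}
U''=-2\phi'(U),\qquad U'^2=4[\phi(t_0)-\phi(U)]
\end{equation}
for as long as it stays in $(0,1)$. It is strictly concave there, so it reaches 0
at a finite time $s_1>0$, with $U'(s_1)=-2\sqrt{\phi(t_0)}\neq0$. Near $s_1$ it
has an analytic inverse, and $\phi(t)=\phi(t_0)-\frac14U'(U^{-1}(t))^2$ continues
$\phi$ analytically through $t=0$. Therefore
\begin{equation}
\phi(t)=\gamma\,t^h\,[1+O(t)],\qquad\gamma>0,\label{zero}
\end{equation}
where $h$ is an integer and $1\leq h\leq q<4$.

Next we show that $h$ cannot be an odd integer greater than 1. Rescaling $T$ and
$s$ shows that Eq. (\ref{hank}) holds at $t_0=1$ for the profile
$\phi(\epsilon t)/(\gamma\epsilon^h)$. The numbers $T^{(k+2)}(0)$ are polynomials
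in the derivatives of the profile at $t_0$. Letting $\epsilon\to0$, we find that
Eq. (\ref{hank}) holds at $t_0=1$ for the profile $t^h$.

The corresponding $U$ then satisfies Eq. (\ref{bdd}) and $U''=-2hU^{h-1}$ on the
whole real line. For $h>1$ this forces $|U|\leq1$. For odd $h$, however, $U$ is
concave and not constant, and so is unbounded. We conclude that $h=1$ or $h=2$.

\medskip
{\it Step 6: Return to the lowest state}. For $0<\epsilon<\frac14$, put
$n=\lfloor\epsilon m\rfloor$ and $w_*=(w_1\cdots w_n)^{1/n}$. By Eq.
(\ref{peak}) and dominated convergence,
\begin{equation}
\frac{w_*S(4n,m)}{n}\;\longrightarrow\;
\frac1{2\epsilon}\int_{4\epsilon}^1\frac{dt}{\sqrt{\phi(t)}}\;
\exp\left[\frac1{2\epsilon}\int_0^\epsilon\ln\phi(t)\,dt\right].
\end{equation}
By Eq. (\ref{zero}), as $\epsilon\to0$ the right side grows like
$\epsilon^{-1/2}$ if $h=1$, and like $\ln(1/\epsilon)$ if $h=2$. We can therefore
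fix $\epsilon$ so that $w_*S(4n,m)\geq2n$ for all large $m$.

Fix $r\geq4$, take $m$ so large that $n\geq3r+1$, and let $0\leq k\leq n$. Apply
Eq. (\ref{key}) with $k+r$ in place of $k$ and $n+r+1$ in place of $n$, keeping
only the term $j=n-k$. Here $n+r+1+2(k+r)\leq4n$. Also
$w_{n-k+1}\cdots w_{n+r}\geq w_*^{k+r}$, because $w_j$ increases. Hence
\begin{equation}
|\Delta^{k+r+1}E_{n-k}|\leq\frac{(k+r)!\,E_m}{(2n)^{k+r}}.
\end{equation}
Since $1+\Delta$ is the unit shift, expanding $1=[(1+\Delta)-\Delta]^n$ gives the
finite identity
\begin{equation}
\Delta^{r+1}E_0=\sum_{k=0}^n(-1)^k\binom nk\Delta^{k+r+1}E_{n-k}.
\end{equation}
Using $\binom nk\leq n^k/k!$, we find
\begin{equation}
|\Delta^{r+1}E_0|\leq\frac{E_m}{(2n)^r}\sum_{k\geq0}\frac{(k+r)!}{k!\,2^k}
=\frac{2\,r!\,E_m}{n^r}.
\end{equation}
Equation (\ref{peak}) gives $E_m\leq E_1m^q$, and $q<r$. So the right side tends
to 0, and $\Delta^{r+1}E_0=0$ for every $r\geq4$.

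By Newton's formula, $E_j=\sum_k\binom jk\Delta^kE_0$ is a polynomial in $j$. The
profile of a polynomial is $t$ raised to its degree, so the degree is $h$, which
is 1 or 2. With $E_0=0$ and $E_j>0$ for $j\geq1$, this is (iii). The theorem is
proved.\\

{\it Comment I}. Nieto and Truax pointed out that a general squeeze operator was
lacking. Nagel \cite{Nag} showed that the Bogoliubov transformation of $a^k$ has
no unitary implementation for $k\geq2$. Equation (\ref{W}) gives more for
su(1,1). No unitary operator takes every coherent state to a squeezed state of a
given $\tau$, however the eigenvalues are relabeled.

Indeed, suppose the unnormalized coherent state $|\alpha\rangle$, which is entire
in $\alpha$, were sent to $g(\alpha)|f(\alpha),\tau\rangle$. The first two
components show that $g$ and $f$ are entire, and $f$ is not constant. The
Barut--Girardello measure has a density. Its image under $f$, with weight
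$|g|^2$, would satisfy Eq. (\ref{res}) and give no mass to any line. This
contradicts uniqueness.

A unitary operator preserves a resolution of the identity. So among systems with
$\rho<4$ whose coherent states resolve the identity, only the oscillator has
unitary squeeze operators for $\tau$ arbitrarily close to 1.\\

{\it Comment II}. For a one-dimensional potential with purely discrete spectrum,
a common choice of $E_n$ is the $n$th excitation energy \cite{GK}. If the
potential is bounded below, and bounded on some interval, comparison with a box
gives $E_n=O(n^2)$. The theorem thus covers all such systems. Their squeezed
states resolve the identity at every squeezing exactly when the spectrum is
linear or quadratic, as for the oscillator, the square well and the trigonometric
P\"oschl--Teller potential. For any other spectrum there is a $\tau_0<1$ above
which no positive measure exists. The proof does not give the value of
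$\tau_0$.\\

{\it Comment III}. We have not classified the systems with $\rho\geq4$. However,
the exclusion of odd $h>1$ in Steps 1--5 used only that $q$ is finite. For $A=a^k$,
in a sector of fixed photon number modulo $k$, the profile is $t^k$. Hence for
every odd $k\geq3$ the eigenstates of $a^k+\tau a^{\dagger k}$ fail to resolve the
identity when $\tau$ is close enough to 1. Superposing sectors does not help,
since a resolution on the whole Fock space would project to one in each sector.
The even powers $k\geq4$ are left open.

\end{document}
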